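\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\upto}{\mathop{\upharpoonright}}
\DeclareMathOperator{\NCR}{NCR}

\title{A short proof that $K$-trivials are $\NCR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Reimann and Slaman \cite{RS} asked which infinite binary sequences can be
made random by a suitable choice of continuous measure. Montalb\'an and
Slaman \cite{MS} proved that no $K$-trivial sequence can. Their argument
draws on the deep fact that $K$-trivial sequences are weak as oracles. This
note derives their theorem from the definition of $K$-triviality, the coding
theorem, and two explicit tests.

\subsection{Randomness for continuous measures}

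The setting is that of \cite{MS}.

\begin{notation}
  A string $\sigma\in2^{<\omega}$ has length $|\sigma|$, and $[\sigma]$ is
  the set of its extensions in $2^\omega$. For $W\subseteq2^{<\omega}$, put
  $[W]=\bigcup_{\sigma\in W}[\sigma]$. The halting problem is denoted by
  $\emptyset'$. Measures are Borel probability measures on $2^\omega$, and a
  measure is \emph{continuous} if it vanishes on singletons.
\end{notation}

\begin{definition}
  A \emph{representation} of a measure $\mu$ is an oracle $m$ that lists,
  for every string $\sigma$, rational intervals containing $\mu([\sigma])$
  whose lengths decrease to $0$.
\end{definition}

All we need to know about $m$ is that the relation $\mu([\sigma])<q$, for
rational $q$, is computably enumerable (c.e.) in $m$.

\begin{definition}
  Let $m$ represent $\mu$. An \emph{$m$-test} is a sequence
  $(W_n)_{n\in\omega}$ of sets of strings, uniformly c.e.\ in $m$. It is
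  \emph{correct for $\mu$} if $\sum_{\sigma\in W_n}\mu([\sigma])\le2^{-n}$
  for every $n$. A sequence $X$ is \emph{$1$-random relative to $m$} if each
  such correct test has a component $W_n$ with $X\notin[W_n]$. The class
  $\NCR_1$ consists of the sequences that are not $1$-random relative to any
  representation of any continuous measure.
\end{definition}

If $(W_n)$ is a correct $m$-test, then so is $(\bigcup_{k>n}W_k)_n$. Hence a
sequence that is $1$-random relative to $m$ lies in $[W_n]$ for only finitely
many $n$.

Suppose that $\mu$ is continuous. For each $n$, the tree
$\{\sigma:\mu([\sigma])\ge2^{-n}\}$ is finite, since an infinite path through
it would be an atom. So $m$ can search for a length at which every string has
measure less than $2^{-n}$. Let $s(n)$ be the first length it finds. Then $s$
is total and computable from $m$, and
\begin{equation}\label{eq:gran}
  |\sigma|\ge s(n)\quad\Longrightarrow\quad\mu([\sigma])<2^{-n}.
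\end{equation}
This is the \emph{granularity function} of Reimann and Slaman; see
\cite{MS,LR}.

\subsection{\texorpdfstring{$K$}{K}-trivial sequences}

Let $K$ be prefix-free Kolmogorov complexity, always taken without an oracle,
and write $K(\ell)$ for $K(0^\ell)$.

\begin{definition}
  A sequence $X$ is \emph{$K$-trivial} if for some $b\in\omega$ we have
  $K(X\upto\ell)\le K(\ell)+b$ for all $\ell$.
\end{definition}

Three properties of $K$ follow at once from its definition. Fewer than $2^n$
strings satisfy $K(\sigma)<n$. The relation $K(\sigma)<n$ is c.e., so
$\emptyset'$ computes $K$. If $t$ is a partial computable function, then
$K(t(n))\le2\log_2(n+1)+O(1)$ on the domain of $t$, since $t(n)$ is described
by $n$.

The only result that we use without proof is the \emph{coding theorem} of
Levin and Chaitin (see \cite[Chapter~3]{DH}): if $P\colon\omega\to[0,1]$ is
computably approximable from below and $\sum_\ell P(\ell)\le1$, then there is
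a $c\in\omega$ such that $P(\ell)\le2^{c-K(\ell)}$ for all $\ell$. It enters
through the following counting bound, whose standard proof we include.

\begin{theorem}[Chaitin; see {\cite[Chapter~3]{DH}}]\label{thm:count}
  For each $b$ there is a $d$ such that, for every $\ell$, at most $2^d$
  strings $\sigma$ of length $\ell$ satisfy $K(\sigma)\le K(\ell)+b$.
\end{theorem}

\begin{proof}
  The function $P(\ell)=\sum_{|\sigma|=\ell}2^{-K(\sigma)}$ is computably
  approximable from below, and $\sum_\ell P(\ell)\le1$ because descriptions
  form a prefix-free set. So there is a $c$ with $P(\ell)\le2^{c-K(\ell)}$
  for all $\ell$. Each string being counted contributes at least
  $2^{-K(\ell)-b}$ to $P(\ell)$. Take $d=b+c$.
\end{proof}

\subsection{\texorpdfstring{From $K$-triviality to $\NCR_1$}{From K-triviality to NCR-1}}

The proof in \cite{MS} uses two theorems of Nies \cite{Nies}: every
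$K$-trivial is low for Martin-L\"of randomness, and every $K$-trivial is
computable from a c.e.\ $K$-trivial. It also uses a theorem of Reimann and
Slaman that bounds granularity by an iterated settling function. A test is
then built by a stage construction with the recursion theorem.

Barmpalias, Greenberg, Montalb\'an and Slaman \cite{BGMS} found a second
route. Again using the connection between granularity and settling times,
they proved the more general theorem that every set computable from an
incomplete c.e.\ set is in $\NCR_1$; see also the account in \cite{LR}. To
apply this to a $K$-trivial, one needs a c.e.\ $K$-trivial above it, and one
needs the theorem of Downey, Hirschfeldt, Nies and Stephan \cite{DHNS} that
$K$-trivials are Turing incomplete. The first fact now has an easier proof
\cite{BDMN}. The second is proved by the decanter method, which is explained
in \cite{BS}.

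The proof below uses none of these results, and it says nothing about what
$X$ computes. It asks instead what \emph{the representation} computes. If a
$K$-trivial $X$ is random relative to a representation $m$ of a continuous
measure, then $m$ computes $\emptyset'$. But then $m$ computes $K$, and so it
can list boundedly many candidates for each initial segment of $X$.

The ingredients have precedents. That randomness for a continuous measure
forces initial segment complexity to grow appears in Simpson and Stephan
\cite{SS} and, in terms of granularity for computable measures, in H\"olzl
and Porter \cite{HP}. Computing $\emptyset'$ by bounding the stages at which
numbers enter it is the classical device behind busy beaver arguments and the
completeness criteria of Martin and Arslanov (see \cite{DH}). Comparing
enumeration times with granularity goes back to Reimann and Slaman and to
\cite{BGMS}. The second test adapts Chaitin's proof that $K$-trivials are
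$\Delta^0_2$ (see \cite[Theorem~2]{BS}). What appears to be new is the
observation that $m$ must compute $\emptyset'$, which removes the need for
the lowness theory.

\section{The Main Theorem}

\begin{theorem}[Montalb\'an and Slaman \cite{MS}]
  If $X$ is $K$-trivial, then $X\in\NCR_1$.
\end{theorem}

\begin{proof}
  Fix $b$ such that $K(X\upto\ell)\le K(\ell)+b$ for all $\ell$. Suppose, for
  a contradiction, that $X$ is $1$-random relative to a representation $m$ of
  a continuous measure $\mu$. Let $s$ be the $m$-computable function in
  \eqref{eq:gran}.

  \smallskip
  \textbf{Step 1: $m$ computes $\emptyset'$.} Let
  \[
    V_n=\{\sigma: K(\sigma)<n\ \text{ and }\ \mu([\sigma])<2^{-2n}\}.
  \]
  These sets are uniformly c.e.\ in $m$. Since $V_n$ has fewer than $2^n$
  elements, they form an $m$-test that is correct for $\mu$. Therefore
  $X\notin[V_n]$ for all large $n$.

  Fix a computable enumeration of $\emptyset'$, and for $n\in\emptyset'$ let
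  $t(n)$ be the stage at which $n$ appears. The function $t$ is partial
  computable, so for all large $n\in\emptyset'$,
  \[
    K(X\upto t(n))\le K(t(n))+b\le2\log_2(n+1)+O(1)<n.
  \]
  Thus, for all large $n\in\emptyset'$, the string $X\upto t(n)$ meets the
  first condition in the definition of $V_n$ but is not in $V_n$. It follows
  that $\mu([X\upto t(n)])\ge2^{-2n}$, and so $t(n)<s(2n)$ by
  \eqref{eq:gran}. With finitely many exceptions, then, $n$ belongs to
  $\emptyset'$ exactly when it appears before stage $s(2n)$. Hence $m$
  computes $\emptyset'$.

  \smallskip
  \textbf{Step 2: $X$ fails a correct $m$-test.} Let $d$ be given by
  Theorem~\ref{thm:count} for $b$, and let
  \[
    W_n=\{\sigma:|\sigma|=s(n+d)\ \text{ and }\ K(\sigma)\le K(|\sigma|)+b\}.
  \]
  By Step 1, $m$ computes $K$, so these sets are uniformly computable from
  $m$. The set $W_n$ has at most $2^d$ elements, each of measure less than
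  $2^{-n-d}$ by \eqref{eq:gran}. So $(W_n)$ is an $m$-test that is correct
  for $\mu$. By the choice of $b$, we have $X\upto s(n+d)\in W_n$ for every
  $n$. This contradicts the randomness of $X$.
\end{proof}

\begin{thebibliography}{BGMS12}

\bibitem[BGMS12]{BGMS}
G.~Barmpalias, N.~Greenberg, A.~Montalb\'an, and T.~A. Slaman.
$K$-trivials are never continuously random.
In \emph{Proceedings of the 11th Asian Logic Conference}, pages 51--58.
World Scientific, 2012.

\bibitem[BDMN15]{BDMN}
L.~Bienvenu, R.~Downey, W.~Merkle, and A.~Nies.
Solovay functions and their applications in algorithmic randomness.
\emph{J. Comput. System Sci.}, 81, 2015. arXiv:1603.08351.

\bibitem[BS14]{BS}
L.~Bienvenu and A.~Shen.
$K$-trivial, $K$-low and MLR-low sequences: a tutorial.
arXiv:1407.4259, 2014.

\bibitem[DH10]{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

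\bibitem[DHNS03]{DHNS}
R.~G. Downey, D.~R. Hirschfeldt, A.~Nies, and F.~Stephan.
Trivial reals.
In \emph{Proceedings of the 7th and 8th Asian Logic Conferences}, pages
103--131. World Scientific, 2003.

\bibitem[HP17]{HP}
R.~H\"olzl and C.~P. Porter.
Randomness for computable measures and initial segment complexity.
\emph{Ann. Pure Appl. Logic}, 168, 2017. arXiv:1510.07202.

\bibitem[LR19]{LR}
M.~Li and J.~Reimann.
Turing degrees and randomness for continuous measures.
arXiv:1910.11213, 2019.

\bibitem[MS08]{MS}
A.~Montalb\'an and T.~A. Slaman.
$K$-trivials are NCR.
arXiv:0812.1600, 2008.

\bibitem[Nie05]{Nies}
A.~Nies.
Lowness properties and randomness.
\emph{Adv. Math.}, 197:274--305, 2005.

\bibitem[RS15]{RS}
J.~Reimann and T.~A. Slaman.
Measures and their random reals.
\emph{Trans. Amer. Math. Soc.}, 367, 2015. arXiv:0802.2705.

\bibitem[SS15]{SS}
S.~G. Simpson and F.~Stephan.
Cone avoidance and randomness preservation.
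\emph{Ann. Pure Appl. Logic}, 166, 2015.

\end{thebibliography}

\end{document}
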